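\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\la{\langle}
\def\ra{\rangle}
\def\les{\lesssim}
\def\eps{\varepsilon}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cD{\mathcal D}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\begin{document}

\title[Strichartz estimates for Dirac--Coulomb operators]{Strichartz estimates for Dirac--Coulomb operators with one or several nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirac operator in $\R^n$, $n\ge2$, with the Coulomb potential of finitely many subcritical point charges. We prove a limiting absorption principle that is uniform at high energy, and Strichartz estimates with the exponents of the free equation and no loss of angular regularity. For one charge and zero mass the estimates are global in time for all data. In general they are global away from the thresholds, and local in time for all data. The proof uses monotone weights, an explicit phase and compactness to treat a potential for which directed scattering diverges logarithmically and undirected scattering does not vanish at high energy.
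\end{abstract}

\maketitle

\section{Introduction}

This paper establishes Strichartz estimates and uniform resolvent bounds for the Dirac equation in the field of point charges,
\begin{equation}\label{eq:dirac}
i\partial_t\psi=H\psi,\qquad H=D_m+V,\qquad V(x)=-\sum_{j=1}^N\frac{\nu_j}{|x-a_j|},\qquad x\in\R^n,\ n\ge2.
\end{equation}
Here $D_m=-i\alpha\cdot\nabla+m\beta$ with $m\ge0$, and $\alpha_1,\dots,\alpha_n,\beta$ are anticommuting Hermitian matrices whose squares are the identity. The nuclei $a_j$ are distinct. The charges may have either sign and are subcritical, $0<|\nu_j|<\frac{n-1}2$. We use the distinguished self-adjoint realization \cite{Nen,Kl,Th}, with domain
\[
\cD=\big\{u\in L^2:\ |x-a_j|^{-\frac12}u\in L^2\text{ for all }j,\ \ (D_m+V)u\in L^2\big\},
\]
where derivatives are taken away from the nuclei.

For $n=3$ and $m>0$, equation \eqref{eq:dirac} describes an electron in an atom or a molecule. For $n=2$ and $m=0$ it describes graphene with charged impurities. The Coulomb potential has the same homogeneity as $D_0$, and its integral along a ray from the nucleus diverges at both ends. So even a small charge lies outside the short-range theory. Solutions are also unbounded at the nuclei, to a degree measured by
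\[
\gamma=\min_j\sqrt{\tfrac{(n-1)^2}4-\nu_j^2},\qquad q_*=\frac{2n}{n-1-2\gamma}.
\]

We call $(p,q,s)$ \emph{admissible} if $2<p\le\infty$, $2\le q<q_*$, and
\begin{equation}\label{eq:adm}
\frac2p\le(n-1+\theta)\Big(\frac12-\frac1q\Big),\qquad s=(n+\theta)\Big(\frac12-\frac1q\Big)-\frac1p
\end{equation}
for some $\theta\in[0,1]$, with $\theta=0$ if $m=0$. We call a closed subset of $\R$ \emph{regular} if it is disjoint from $[-m,m]$ and contains no eigenvalue of $H$. The notation $A\les B$ means $A\le CB$.

\begin{theorem}\label{thm:main}
Let $(p,q,s)$ be admissible.
\begin{enumerate}
\item[(i)] If $N=1$ and $m=0$, then
\[
\|e^{-itH}f\|_{L^p_t(\R;L^q_x)}\les\big\||H|^sf\big\|_2 .
\]
No estimate of this form holds when $q\ge q_*$.
\item[(ii)] For all $N$ and $m$, and every regular set $\Omega$,
\[
\|e^{-itH}\one_\Omega(H)f\|_{L^p_t(\R;L^q_x)}\les\big\||H|^sf\big\|_2 .
\]
\item[(iii)] For all $N$ and $m$, and every $T<\infty$,
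\[
\|e^{-itH}f\|_{L^p_t([0,T];L^q_x)}\le C_T\|\la H\ra^sf\|_2 .
\]
\end{enumerate}
\end{theorem}

The relations \eqref{eq:adm} are those of the free equation, with $\theta=0$ giving the wave exponents and $\theta=1$ the Schr\"odinger exponents. If $n\ge3$ and $s\le1$, then Hardy's inequality and operator monotonicity give $\||H|^sf\|_2\les\|(m^2-\Delta)^{s/2}f\|_2$, so the data may be measured in the usual Sobolev spaces. We do not treat the endpoint $p=2$. Except in case (i), we do not obtain global bounds near the thresholds $\pm m$.

Theorem~\ref{thm:main} rests on the following resolvent estimate.

\begin{theorem}\label{thm:lap}
There is $\lambda_1>m$ such that $\{|\lambda|\ge\lambda_1\}$ is regular. For every regular set $\Omega$,
\begin{equation}\label{eq:lap}
\big\|\one_{B(a_i,R)}(H-\lambda-i\eps)^{-1}\one_{B(a_j,R')}\big\|_{2\to2}\le C_\Omega\sqrt{RR'}
\end{equation}
for all $i,j$, all $\lambda\in\Omega$, $\eps\ne0$, and $R,R'\ge1/|\lambda|$.
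\end{theorem}

A sum over dyadic radii gives the more familiar form.

\begin{cor}
If $\Omega$ is regular and $\sigma>\frac12$, then $\la x\ra^{-\sigma}(H-\lambda-i\eps)^{-1}\la x\ra^{-\sigma}$ is bounded on $L^2$, uniformly in $\lambda\in\Omega$ and $\eps\neq0$.
\end{cor}

For one nucleus, the virial identity $\lambda=m\la\beta u,u\ra$ for normalized eigenfunctions shows that every closed set disjoint from $[-m,m]$ is regular. The absence of embedded eigenvalues for more general long-range potentials is studied in \cite{BG,Vog}. Our statements do not depend on those results.

Strichartz estimates for Dirac operators are known for small potentials that are slightly better than Coulomb at the origin and at infinity \cite{DF,BDF}. Erdo\u gan, Goldberg and Green \cite{EGG} proved them for large continuous short-range potentials. For the Schr\"odinger and wave equations, the scale-invariant inverse square potential was treated in \cite{BPST} by Kato smoothing. The corresponding argument for \eqref{eq:dirac} would need $|x|^{-1/2}$ to be $D_0$-smooth, which is false. Transference by wave operators is not promising either, since in the long-range Schr\"odinger case the modified wave operators can be unbounded on $L^p$, $p\ne2$ \cite{HT}.

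The closest earlier results concern $N=1$, $m=0$, and use the explicit generalized eigenfunctions. Cacciafesta and S\'er\'e \cite{CS} proved local smoothing estimates. Cacciafesta, S\'er\'e and Zhang \cite{CSZ} and Danesi \cite{Dan} obtained Strichartz-type estimates in which angular derivatives are lost or the angular variable is measured in $L^2$. To our knowledge the lossless estimates were open for every nonzero charge, even locally in time. Limiting absorption principles that allow Coulomb singularities were proved in \cite{GM} on compact energy intervals, and in \cite{BoGo} up to the thresholds for small couplings. Diffraction by one nucleus is analyzed in \cite{BWW}.

Our use of cones and of half-space ordering draws on the method of \cite{EGG}, which goes back to \cite{EGS}. There the free resolvent is cut into pieces that propagate in narrow cones, and the terms of the Born series are sorted into directed and undirected products. Directed products are harmless however large the potential is, because a wave that keeps its direction leaves each half-space for good. Undirected products vanish as the energy tends to infinity. Both facts fail for \eqref{eq:dirac}. The directed products grow like powers of a logarithm, and by scaling a nucleus deflects waves through large angles at every energy.

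We treat the two difficulties separately. For directed waves we leave the potential in the equation and express the ordering by a monotone weight, which commutes with $V$. The logarithm is then absorbed into an explicit phase. Changes of direction occur essentially within a few wavelengths of a nucleus. A wave sent to one nucleus by the others arrives from finitely many directions, and we show that at high energy such a wave cannot enter that region.

Several other tools are borrowed. The phase is of Isozaki--Kitada type \cite{IK}, and such phases were used for Strichartz estimates in \cite{BT,Miz}. The weighted bound \eqref{eq:cross} below is a form of Yafaev's radiation estimate \cite{Yaf}. The passage from smoothing to Strichartz estimates follows \cite{RoSc}. Duyckaerts \cite{Duy} used a compactness argument, similar in spirit to ours, for Schr\"odinger operators with several inverse square poles.

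Section~\ref{sec:setup} derives the estimates of Theorem~\ref{thm:main} from Theorem~\ref{thm:lap} and two auxiliary statements. These are proved in Section~\ref{sec:nucleus}, on the behavior near a nucleus, and Section~\ref{sec:directed}, on directed waves. Section~\ref{sec:lap} contains the proof of Theorem~\ref{thm:lap}.

\section{The basic setup}\label{sec:setup}

Changing the signs of $\alpha$, $\beta$ and the $\nu_j$ turns $H$ into $-H$, so we consider only positive energies. Fix $\lambda_0>m$. For $\lambda\ge\lambda_0$, a dilation makes $\lambda^{-1}H$ unitarily equivalent to
\[
H_\lambda=D_\mu-\sum_j\frac{\nu_j}{|x-b_j|},\qquad \mu=\frac m\lambda,\quad b_j=\lambda a_j .
\]
Constants may depend on $H$, $\lambda_0$ and $\Omega$, but not on $\lambda$.

Let $\delta_0=\frac1{10}\min_{i\ne j}|a_i-a_j|$, with $\delta_0=1$ if $N=1$, and let $d=\min(1,\lambda_0\delta_0)$. Fix a real $\chi\in C_c^\infty(B(0,2))$ equal to one on $B(0,1)$, and put
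\[
\eta(x)=1-\sum_j\chi\big(2(x-b_j)/d\big),\qquad g(x)=\sum_j\la x-b_j\ra^{-1}.
\]
Let $\tilde V$ be the sum of the functions $-\nu_j/|x-b_j|$, each smoothed in a fixed way inside $B(b_j,d/2)$. Then
\begin{equation}\label{eq:cut}
(D_\mu+\tilde V)\eta u=\eta H_\lambda u+[D_\mu,\eta]u,\qquad |\tilde V|\les g,\quad |[D_\mu,\eta]|\les g^2 .
\end{equation}

Write $D=-i\nabla$, $\omega(\xi)=\sqrt{|\xi|^2+\mu^2}$ and $\Pi(\xi)=\frac12\big(1+(\alpha\cdot\xi+\mu\beta)/\omega(\xi)\big)$. For real $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ let $P_\varphi=\varphi(D)\Pi(D)$. This is convolution with a Schwartz function, uniformly in $\mu$, and $P_\varphi D_\mu=\omega(D)P_\varphi$. Set $\cM u=\la\cdot\ra^{-n-3}*|u|$. By Minkowski's inequality, $\cM$ is bounded in each of the weighted $L^2$ norms used below. The mean value theorem gives
\begin{equation}\label{eq:comm}
|P_\varphi u|\les\cM u,\qquad |[W,P_\varphi]u|\les\la x-b\ra^{-2}\cM u\quad\text{if }\ |\nabla W|\les\la x-b\ra^{-2}.
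\end{equation}

Let $k_0=(1-m^2/\lambda_0^2)^{1/2}$, and fix a real $\varphi_0\in C_c^\infty(\R^n\setminus\{0\})$ equal to one for $k_0/2\le|\xi|\le3$. Write it as a finite sum $\sum_e\varphi_e$, where $e$ is a unit vector and $\varphi_e$ is supported in the cone
\[
\mathcal C_e=\{\xi:\ \xi\cdot e>\tfrac78|\xi|\}.
\]
We abbreviate $P_{\varphi_0}$ and $P_{\varphi_e}$ to $P_0$ and $P_e$. The matrix
\[
Q(z,\xi)=\big(1-\varphi_0(\xi)\Pi(\xi)\big)(\alpha\cdot\xi+\mu\beta-z)^{-1}
\]
is smooth and is a symbol of order $-1$ in $\xi$, uniformly for $\operatorname{Re}z$ in a fixed neighborhood of $[1,2]$ and $|\operatorname{Im}z|\le1$. It satisfies
\begin{equation}\label{eq:ell}
1-P_0=Q(z,D)(D_\mu-z).
\end{equation}

The first auxiliary statement controls the singularities at the nuclei.

\begin{lemma}\label{lem:local}
If $2\le q<q_*$ and $u$ is in the domain of $H_\lambda^n$, then
\[
\|u\|_q\les\sum_{l=0}^n\|H_\lambda^lu\|_2,\qquad \|gu\|_q\les\sum_{l=0}^n\|gH_\lambda^lu\|_2 .
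\]
\end{lemma}

The second uses space-time versions of the Agmon--H\"ormander norms. Given $b\in\R^n$, let $A_0=B(b,1)$ and $A_k=B(b,2^k)\setminus B(b,2^{k-1})$ for $k\geq1$, and put
\[
\|v\|_X=\sup_{k\ge0}2^{-k/2}\|v\|_{L^2(\R\times A_k)},\qquad \|h\|_{X'}=\sum_{k\ge0}2^{k/2}\|h\|_{L^2(\R\times A_k)} .
\]
We write $\Lambda=\mu^{-\theta(1/2-1/q)}$, with $\Lambda=1$ if $\theta=0$.

\begin{prop}\label{prop:dir}
Let $\nu\in\R$, let $K\subset\mathcal C_e$ be compact, and let $(p,q,s)$ be admissible. Suppose that $v\in C(\R;L^2)$ has spatial Fourier support in $K$ and that
\[
\big(i\partial_t-\omega(D)+\nu\la x-b\ra^{-1}\big)v=h.
\]
Then, uniformly in $b$ and $\mu\le1$,
\[
\|v\|_{L^p_tL^q_x}\les\Lambda\big(\|v\|_{L^\infty_tL^2_x}+\|v\|_X+\|h\|_{X'}\big).
\]
\end{prop}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:main}]
Let $\Omega\subset[\lambda_0,\infty)$ be regular. Suppose first that $\|f\|_2=1$ and that $f$ has $H_\lambda$-spectrum in $[1,2]\cap\lambda^{-1}\Omega$. We claim that $u=e^{-itH_\lambda}f$ satisfies
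\begin{equation}\label{eq:unit}
\|u\|_{L^p_tL^q_x}\les\Lambda .
\end{equation}

By \eqref{eq:lap} and Kato's smoothing theorem (\cite{Kato}, \cite[Theorems XIII.25 and XIII.30]{RS4}),
\begin{equation}\label{eq:led}
\|H_\lambda^lu\|_{L^2(\R\times B(b_j,R))}\les R^{1/2},\qquad R\ge1,\quad 0\le l\le n.
\end{equation}
Hence $gH_\lambda^lu$ is bounded in $L^2_tL^2_x\cap L^\infty_tL^2_x$, and Lemma~\ref{lem:local} gives $\|gu\|_{L^p_tL^q_x}\les1$. This bounds $(1-\eta)u$.

By \eqref{eq:cut} we have $|(D_\mu-i\partial_t)\eta u|\les g|u|$. Take $\psi\in C_c^\infty(\R)$ equal to one on $[1,2]$ and supported close to this interval. Then $\psi(i\part\relax_t)u=u$, and the multiplier $\psi(E)Q(E,\xi)$ has an integrable space-time kernel. So \eqref{eq:ell} bounds $(1-P_0)\eta u$.

It remains to bound each $P_e\eta u$. Put $\chi_j(x)=\chi((x-b_j)/\lambda\delta_0)$ for $j\geq1$, and
\[
\chi_0=1-\sum_{j\ge1}\chi_j,\qquad b_0=b_1,\qquad \nu_0=\sum_{j\ge1}\nu_j .
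\]
For $0\le j\le N$ we have
\[
\big|\big(i\partial_t-D_\mu+\nu_j\la x-b_j\ra^{-1}\big)\chi_j\eta u\big|\les\Big(\frac1{\la x-b_j\ra^{2}}+\frac{\lambda}{(\lambda+|x-b_j|)^{2}}\Big)|u| .
\]
The second term accounts for $\nabla\chi_j$, for the other nuclei when $j\ge1$, and for the dipole correction when $j=0$. By \eqref{eq:led}, the $X'$ norm of the right side, with center $b_j$, is at most a constant times
\[
\sum_{k\geq0}2^k\big(2^{-2k}+\lambda(\lambda+2^k)^{-2}\big)\les1 .
\]
In view of \eqref{eq:comm}, Proposition~\ref{prop:dir} applies to $v=P_e\chi_j\eta u$, and the three norms on its right side are $O(1)$. This proves \eqref{eq:unit}.

Return to the original variables. For $\lambda\in2^{\mathbb N_0}\lambda_0$ let $f_\lambda=\one_{[\lambda,2\lambda)\cap\Omega}(H)f$ and $u_\lambda=e^{-itH}f_\lambda$. Then \eqref{eq:unit} says that
\[
\|u_\lambda\|_{L^p_tL^q_x}\les\lambda^s\|f_\lambda\|_2=:c_\lambda .
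\]
The case $q=2$ is trivial, so let $q>2$, which forces $s>0$. Multiplying $(\frac1p,\frac12-\frac1q,s)$ by $1\pm\delta$ gives two admissible triples when $\delta$ is small. H\"older's inequality with these two triples yields
\[
\big\||u_\lambda||u_{\lambda'}|\big\|_{L^{p/2}_tL^{q/2}_x}\les(\lambda'/\lambda)^{\delta s}c_\lambda c_{\lambda'},\qquad\lambda'\le\lambda .
\]
Since $p,q\ge2$, the triangle inequality and Schur's test give $\|\sum u_\lambda\|_{L^p_tL^q_x}^2\les\sum c_\lambda^2$. This is (ii).

For (iii), apply (ii) with $\Omega=\{|\lambda|\ge\lambda_1\}$. The rest of the solution is bounded in $L^\infty_tL^q_x$ by Lemma~\ref{lem:local}. For (i), take $a_1=0$, so that $H_\lambda=H$ for every $\lambda>0$. The dyadic estimate then holds for all $\lambda\in2^{\mathbb Z}$ and is summed in the same way. Zero is not an eigenvalue, by the uniqueness in Lemma~\ref{lem:mellin} below.
\end{proof}

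\section{Properties of the operator near a nucleus}\label{sec:nucleus}

Place a nucleus of charge $\nu=\nu_j$ at the origin. Write $r=|x|$, $\hat x=x/r$, $\alpha_r=\alpha\cdot\hat x$ and $L_\nu=D_0-\nu/r$. We recall the separation of variables; see \cite[Section 4.6]{Th} for $n=3$. The operator
\[
\cK=\tfrac{n-1}2-\sum_{k<l}\alpha_k\alpha_l(x_k\partial_l-x_l\partial_k)
\]
is self-adjoint on $L^2(S^{n-1})$, anticommutes with $\alpha_r$, and has discrete spectrum $\pm(\frac{n-1}2+\mathbb N_0)$. If $w=r^{(n-1)/2}u$, then
\begin{equation}\label{eq:polar}
r^{\frac{n-1}2}L_\nu u=-i\alpha_r\big(\partial_r-r^{-1}\Gamma\big)w,\qquad\Gamma=\cK+i\nu\alpha_r .
\end{equation}
The spaces $\mathcal H_\kappa=\ker(\cK^2-\kappa^2)$ are finite dimensional, consist of smooth functions, and are invariant under $\cK$ and $\alpha_r$. On $\mathcal H_\kappa$ we have $\Gamma^2=\gamma_\kappa^2$, where $\gamma_\kappa=\sqrt{\kappa^2-\nu^2}\ge\gamma$.

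\begin{lemma}\label{lem:mellin}
If $r^{1/2}f\in L^2$, there is a unique $u$ with $r^{-1/2}u\in L^2$ and $L_\nu u=f$ on $\R^n\setminus\{0\}$. For $\frac12\le s<\frac12+\gamma$ it satisfies $\|r^{-s}u\|_2\les\|r^{1-s}f\|_2$.
\end{lemma}

\begin{proof}
In the variable $\tau=\log r$ the equation is $(\partial_\tau-\Gamma)w=G$, with $G=i\alpha_rr^{(n+1)/2}f$. The two norms in the estimate are the $L^2(\R\times S^{n-1})$ norms of $e^{-(s-1/2)\tau}w$ and $e^{-(s-1/2)\tau}G$. On $\mathcal H_\kappa$,
\[
(\zeta-\Gamma)^{-1}=\frac{\zeta+\Gamma}{(\zeta-\gamma_\kappa)(\zeta+\gamma_\kappa)} .
\]
We have $\|\Gamma\|\les\gamma_\kappa$ there. One factor of the denominator has modulus at least $\max(|\zeta|,\gamma_\kappa)$, and the other has modulus at least $\gamma-|\operatorname{Re}\zeta|$. So this inverse is analytic and bounded on $0\le\operatorname{Re}\zeta\le s-\frac12$, uniformly in $\kappa$. Take the Laplace transform in $\tau$. Plancherel's theorem on $\operatorname{Re}\zeta=0$ gives existence and uniqueness, and shifting the line gives the estimate.
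\end{proof}

The lemma gives a short proof of self-adjointness in every dimension. The operator $H$ is symmetric on $\cD$, because cutting off the $\eps$-neighborhoods of the nuclei produces errors bounded by $\int_{r\sim\eps}r^{-1}|u||v|\to0$. Let $v$ be in the domain of $H^*$ and let $v'$ be its smooth localization near a nucleus. Then $v'$ is also in that domain, and $L_\nu v'\in L^2$. Given $f\in C_c^\infty(\R^n\setminus\{0\})$, take $u$ from the lemma. A localization of $u$ belongs to $\cD$, so
\[
|\la v',f\ra|=|\la L_\nu v',u\ra|\les\|r^{1/2}f\|_2 .
\]
Thus $r^{-1/2}v'\in L^2$, and $v\in\cD$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Take $b_j=0$. On $B(0,d)$ the difference $H_\lambda-L_{\nu_j}$ is a bounded matrix function. Apply Lemma~\ref{lem:mellin} to a cutoff of $u$. For $d'<d''\le d$ and $0<s<\frac12+\gamma$ we obtain
\begin{equation}\label{eq:hardy}
\|r^{-s}u\|_{L^2(B(0,d'))}\les\sum_{l=0}^1\|r^{-\max(s-1,0)}H_\lambda^lu\|_{L^2(B(0,d''))}.
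\end{equation}
Since $s<n/2$, iteration gives
\[
\sum_{l=0}^n\|r^{l-s}H^l_\lambda u\|_{L^2(B(0,d/2))}\les[u]:=\sum_{l=0}^n\|H_\lambda^lu\|_{L^2(B(0,d))}.
\]
After rescaling a shell $r\sim r_0$ to unit size, $r_0H_\lambda$ is uniformly elliptic with uniformly smooth coefficients. Interior regularity and Sobolev embedding show that, for $|x|=r_0\le d/4$,
\[
|u(x)|\les r_0^{-n/2}\sum_{l=0}^nr_0^l\|H^l_\lambda u\|_{L^2(r_0/2<r<2r_0)}\les r_0^{s-n/2}[u].
\]
The function $r^{s-n/2}$ is locally in $L^q$ if $q<q_*$ and $s$ is close to $\frac12+\gamma$. Away from the nuclei interior regularity applies directly. Therefore
\[
\|u\|_{L^q(B(x,1))}\les\sum_{l=0}^n\|H^l_\lambda u\|_{L^2(B(x,3))}
\]
for all $x$. Sum over a lattice of centers, using $\ell^2\subset\ell^q$ and the slow variation of $g$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}(i)]
On $\mathcal H_{(n-1)/2}$ we have $\Gamma^2=\gamma^2$ and $\Gamma\neq-\gamma$. So there is $Y\neq0$ with $\Gamma Y=\gamma Y$. Let $f_0=\chi(x)r^{\gamma-(n-1)/2}Y(\hat x)$. Then $f_0\in\cD$, and $Hf_0\in C_c^\infty(\R^n\setminus\{0\})$ by \eqref{eq:polar}. Hence $f=(1+iH)f_0$ lies in the domain of every power of $H$. If $e^{-itH}f$ were in $L^p_tL^q_x$, then $f_0=\int_0^\infty e^{-t}e^{-itH}f\,dt$ would be in $L^q$. This is false for $q\ge q_*$.
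\end{proof}

The next lemma says that a solution of the one-center problem cannot be sustained by waves that arrive and leave in finitely many directions. Its role resembles that of the decay of undirected products in \cite{EGG}.

\begin{lemma}\label{lem:unique}
Let $L_\nu u=u$ on $\R^n\setminus\{0\}$, with $\|u\|_{L^2(B(0,R))}^2\les R$ for $R\ge1$. Let $\Sigma\subset S^{n-1}$ be finite. Suppose that for each $x_0\in S^{n-1}\setminus\Sigma$ and each sign there are $c>0$ and a real $\varphi\in C_c^\infty$, equal to one near $\pm x_0$, such that
\begin{equation}\label{eq:hyp}
\|\varphi(D)u\|_{L^2(B(Rx_0,cR))}=O(1)\qquad\text{as }R\to\infty .
\end{equation}
Then $u=0$.
\end{lemma}

\begin{proof}
Let $\Phi(r)=r+\nu\log r$ and $w=r^{(n-1)/2}u$. Write the $\mathcal H_\kappa$ component of $w$ as $e^{i\Phi\alpha_r}y(r)$. By \eqref{eq:polar},
\[
y'=r^{-1}e^{-2i\Phi\alpha_r}\cK y=M'y,\qquad M(r)=-\int_r^\infty t^{-1}e^{-2i\Phi(t)\alpha_r}\cK\,dt .
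\]
Integration by parts gives $M=O(r^{-1})$, so $((1-M)y)'=-MM'y=O(r^{-2})y$. Hence $y$ has a limit $y_\infty$, which is nonzero unless $y\equiv0$.

For $\zeta\in C_c^\infty(0,\infty)$ and $Y\in L^2(S^{n-1})$ put
\[
\psi_R^\pm=\zeta(r/R)\,r^{-\frac{n-1}2}e^{\pm i\Phi(r)}Y(\hat x),\qquad T_R^\pm(Y)=R^{-1}\la u,\psi_R^\pm\ra .
\]
The growth assumption gives $|T_R^\pm(Y)|\les\|Y\|_2$ for large $R$.

Suppose that $Y$ is smooth and supported close to some $x_0\notin\Sigma$, and that $\zeta$ is supported close to $1$. Then $\psi_R^\pm$ is supported in $B(Rx_0,cR)$, and $\varphi(\pm\hat x)=1$ on its support. For $|x|\sim R$, Taylor's formula gives
\[
\psi_R^\pm(x-x')=e^{\mp i\hat x\cdot x'}\psi_R^\pm(x)+O\big(R^{-\frac{n+1}2}\la x'\ra^2\big).
\]
The kernel of $\varphi(D)$ decays rapidly, so
\[
|\varphi(D)\psi_R^\pm-\psi_R^\pm|\les R^{-\frac{n+1}2}\la x/R\ra^{-n-1}.
\]
It follows that $\la u,\psi_R^\pm\ra=\la\varphi(D)u,\psi_R^\pm\ra+O(1)$, which is $O(R^{1/2})$ by \eqref{eq:hyp}. Thus $T_R^\pm(Y)\to0$.

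By partitions of unity in $\hat x$ and in $r/R$, the same is true for every $\zeta$ and every smooth $Y$ that vanishes near $\Sigma$. Such $Y$ are dense because $n\ge2$, so it is true for all $Y$. On the other hand, for $Y\in\mathcal H_\kappa$,
\[
\lim_{R\to\infty}T_R^\pm(Y)=\big\la\tfrac12(1\pm\alpha_r)y_\infty,Y\big\ra\int\zeta
\]
for real $\zeta$, since the remaining term oscillates like $e^{\mp2i\Phi}$. Hence $y_\infty=0$ for every $\kappa$.
\end{proof}

\section{Directed waves}\label{sec:directed}

\subsection{The ordering estimate}
The following lemma replaces the support argument for directed products in \cite{EGG}. Its weight is a multiplication operator, so it commutes with the potential whatever the size of the charges.

\begin{lemma}\label{lem:order}
Let $|e|=1$ and $0<s_0<1$, and let $K\subset\{\xi\cdot e>s_0|\xi|\}$ be compact. Let $\Theta$ and $\sigma$ be smooth real functions on $\R$ with $\Theta'=\sigma^2$ and $\supp\sigma\subset[-s_0,s_0]$. For $b\in\R^n$ and $R\ge1$ put
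\[
\rho(x)=(R^2+|x-b|^2)^{1/2},
\]
and regard $\Theta$ and $\sigma$ as functions of $x$ by evaluating them at $(x-b)\cdot e/\rho$. If $v\in L^2$ and $\supp\widehat v\subset K$, then
\[
c\|\rho^{-1/2}\sigma v\|_2^2\le\big\la i[\omega(D),\Theta]v,v\big\ra+C\|\rho^{-1}v\|_2^2 ,
\]
with $c,C>0$ independent of $b$, $R$ and $\mu\in[0,1]$.
\end{lemma}

\begin{proof}
Choose a real $\varphi\in C_c^\infty(\{\xi\cdot e>s_0|\xi|\})$ equal to one on $K$. The quadratic form depends only on the values of $\omega$ on $K$. We may therefore modify $\omega$ away from $\supp\varphi$ so that it lies in $C_c^\infty$. With $y=(x-b)/\rho$ and $\hat\xi=\xi/|\xi|$, on $\supp\varphi$ we have
\[
\nabla\omega\cdot\nabla\Theta=\frac{|\xi|}{\omega}\,\frac{\sigma^2}{\rho}\big(\hat\xi\cdot e-(y\cdot e)(y\cdot\hat\xi)\big)\ge c\,\frac{\sigma^2}\rho ,
\]
because $|y|\le1$ and $|y\cdot e|\le s_0$ on $\supp\sigma$. Use the Weyl calculus for the metric $\rho^{-2}dx^2+d\xi^2$, whose structure constants are uniform. The operator
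\[
\varphi(D)\big(i[\omega(D),\Theta]-c\rho^{-1}\sigma^2\big)\varphi(D)
\]
has a nonnegative symbol of size $\rho^{-1}$, modulo a symbol of size $\rho^{-2}$. By the sharp G\aa rding inequality \cite[Theorem 18.6.7]{Hor}, it is bounded below by $-C\rho^{-2}$.
\end{proof}

By the \emph{standard weight} we mean a fixed choice with $s_0=\frac34$ and $\sigma=1$ on $[-\frac12,\frac12]$. It applies to every compact $K\subset\mathcal C_e$.

\subsection{Proof of Proposition~\ref{prop:dir}}
Take $b=0$, put $W=-\nu/\la x\ra$, and normalize the sum of the three norms on the right to be one. Choose real $\varphi_1,\varphi_2\in C_c^\infty(\mathcal C_e)$ with $\varphi_1=1$ near $K$ and $\varphi_2=1$ near $\supp\varphi_1$. As before, we may assume that $\omega\in C_c^\infty$ by changing it away from $\supp\varphi_2$.

\emph{Step 1: smoothing estimates.} Take the standard weight with $R=1$, and put $\varsigma=\la x\ra^{-1/2}\sigma$. Since $W$ is real and commutes with $\Theta$,
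\[
\frac d{dt}\la\Theta v,v\ra=\big\la i[\omega(D),\Theta]v,v\big\ra+2\operatorname{Im}\la h,\Theta v\ra .
\]
Integrate in time and apply Lemma~\ref{lem:order}. Since $\|\la x\ra^{-1}v\|_{L^2_{t,x}}\les\|v\|_X$, we get
\begin{equation}\label{eq:cross}
\|\varsigma v\|_{L^2_{t,x}}\les1 .
\end{equation}
The free wave $v_0=e^{-it\omega(D)}\varphi_2(D)f$ has $L^2$ norm $O(\|f\|_2)$ on each space-time hyperplane $x\cdot e=\text{const}$. This follows from Plancherel's theorem, since $e\cdot\nabla\omega\gtrsim1$ on $\supp\varphi_2$. Hence $\|v_0\|_X\les\|f\|_2$, and the preceding argument applies to $v_0$ as well:
\begin{equation}\label{eq:freesm}
\|v_0\|_X+\|\varsigma v_0\|_{L^2_{t,x}}\les\|f\|_2 .
\end{equation}

\emph{Step 2: the phase.} Let $k=|\xi|$ and $A(k)=\nu(1+\mu^2/k^2)^{1/2}$. Define
\[
S_\pm(x,\xi)=\pm A(k)\log\big(\la x\ra\pm x\cdot\hat\xi\big).
\]
Since $\hat\xi\cdot\nabla_x\log(\la x\ra\pm x\cdot\hat\xi)=\pm\la x\ra^{-1}$, we have exactly
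\begin{equation}\label{eq:transport}
\nabla\omega\cdot\nabla_xS_\pm+W=0\qquad\text{on }\supp\varphi_2 .
\end{equation}
Choose smooth real functions $\chi_\pm$ of $x\cdot e/\la x\ra$ such that $\chi_+^2+\chi_-^2=1$ and $\chi_\pm=0$ where $\pm x\cdot e\le-\frac14\la x\ra$. On $\mathcal C_e$ we have $|\hat\xi-e|<\frac12$. Hence $\la x\ra\pm x\cdot\hat\xi\ge\frac14\la x\ra$ on the support of $\chi_\pm(x)\varphi_1(\xi)$. With $\Op$ denoting left quantization, put
\[
J_\pm=\Op\big(\chi_\pm e^{iS_\pm}\varphi_1\big).
\]

Say that a symbol $\mathfrak a$ has order $\varkappa$ if $|\nabla_x^j\nabla_\xi^l\mathfrak a|\le C_{j,l}\la x\ra^{\varkappa-j+l/10}$ for all $j,l$. Then $J_\pm$ has order zero. In this calculus \cite[Sections 18.4--18.6]{Hor}, each successive term in the expansion of a product or an adjoint gains $\frac9{10}$. Operators of order zero are bounded on all polynomially weighted $L^2$ spaces, and so on $X'$ by interpolation. Operators of order less than $-1$ map $X$ to $X'$.

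The calculus gives $J_+J_+^*+J_-J_-^*=\varphi_1(D)^2-\mathcal R$ with $\mathcal R$ of order $-\frac9{10}$. Hence
\begin{equation}\label{eq:rep}
v=\varphi_1(D)\big(J_+w_++J_-w_-+\mathcal Rv\big),\qquad w_\pm=J_\pm^*v .
\end{equation}
The function $\mathcal Rv$ is bounded in $L^2_tL^2_x\cap L^\infty_tL^2_x$. By Bernstein's inequality, its contribution to $\|v\|_{L^p_tL^q_x}$ is $O(1)$.

We now drop the sign. The function $w$ has Fourier support in $\supp\varphi_1$ and satisfies
\[
(i\partial_t-\omega(D))w=T^*v+J^*h,\qquad T=(\omega(D)+W)J-J\omega(D).
\]
By \eqref{eq:transport}, the symbol of $T$ is $-i(\nabla\omega\cdot\nabla\chi_\pm)e^{iS_\pm}\varphi_1$ modulo order $-\frac95$. This symbol has order $-1$ and is supported in $|x\cdot e|\le\frac14\la x\ra$, where $\sigma=1$. Therefore $T=\varsigma T_0\varsigma+T_1$, with $T_0$ of order zero and $T_1$ of order $-\frac95$. Using \eqref{eq:cross} we conclude that
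\begin{equation}\label{eq:weq}
(i\partial_t-\omega(D))w=\varphi_2(D)(\varsigma h_1+h_2),\qquad \|w(0)\|_2+\|h_1\|_{L^2_{t,x}}+\|h_2\|_{X'}\les1 .
\end{equation}

\emph{Step 3: dispersion.} We claim that
\begin{equation}\label{eq:disp}
\|Je^{-it\omega(D)}J^*\|_{1\to\infty}\les\la t\ra^{-\frac{n-1}2}\la\mu^2t\ra^{-\frac12}.
\end{equation}
The difference $S_\pm\mp A(k)\log\la x\ra$ has bounded $\xi$-derivatives on the support of the symbol. So the kernel of the operator in \eqref{eq:disp} is
\[
\int e^{i[(x-x')\cdot\xi-t\omega(k)+\tau A(k)]}\,\mathfrak b(\xi)\,d\xi,\qquad\tau=\pm\log\frac{\la x\ra}{\la x'\ra},
\]
where $\mathfrak b$ ranges over a bounded set of smooth functions supported in $\supp\varphi_1$. Note that $|\tau|\le\log(1+|x-x'|)$.

We may assume that $|t|$ is large. Unless $|x-x'|\sim|t|$, the gradient of the phase is comparable to $|t|+|x-x'|$, and integration by parts gives rapid decay. If $|x-x'|\sim|t|$, stationary phase in $\hat\xi$ gives the factor $|t|^{-(n-1)/2}$. What remains are integrals in $k$ with amplitudes bounded in $C^1$ and phases
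\[
\pm k|x-x'|-t\omega(k)+\tau A(k).
\]
Here $\omega''\sim\mu^2$, $A''=O(\mu^2)$ and $|\tau|\ll|t|$. So the second derivative of the phase has size $\mu^2|t|$, and van der Corput's lemma \cite[Chapter VIII]{St} gives \eqref{eq:disp}.

The right side of \eqref{eq:disp} is $O(\mu^{-\theta}\la t\ra^{-(n-1+\theta)/2})$. The $TT^*$ argument \cite{KT} now gives
\begin{equation}\label{eq:Jstr}
\|Je^{-it\omega(D)}f\|_{L^p_tL^q_x}\les\Lambda\|f\|_2 .
\end{equation}

\emph{Step 4: Duhamel's formula.} Solve \eqref{eq:weq} and apply $J$. The free term is bounded by \eqref{eq:Jstr}. For the inhomogeneous term, composing \eqref{eq:Jstr} with the dual of \eqref{eq:freesm} gives
\[
\Big\|J\int_\R e^{-i(t-t')\omega(D)}\varphi_2(D)\varsigma h_1(t')\,dt'\Big\|_{L^p_tL^q_x}\les\Lambda\|h_1\|_{L^2_{t,x}} .
\]
The same bound holds with $2^{-j/2}\one_{A_j}$ in place of $\varsigma$, uniformly in $j$. Since $p>2$, the Christ--Kiselev lemma \cite{CK} allows us to restrict the integral to $t'$ between $0$ and $t$. Summing over the shells $A_j$ handles $h_2$. Thus $\|J_\pm w_\pm\|_{L^p_tL^q_x}\les\Lambda$, and \eqref{eq:rep} finishes the proof. \qed

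\section{The limiting absorption principle}\label{sec:lap}

We work with $H_\lambda$ and $z=1+i\eps$. Taking adjoints, we may assume $\eps>0$. The case $\eps>1$ is trivial, so let $0<\eps\le1$. Let $f$ be supported in one of the balls $B(b_j,R')$ with $R'\ge1$, and put
\[
u=(H_\lambda-z)^{-1}f,\qquad F=\sqrt{R'}\,\|f\|_2,\qquad Z=\max_j\sup_{R\ge1}R^{-1/2}\|u\|_{L^2(B(b_j,R))}<\infty .
\]
After rescaling, \eqref{eq:lap} is the inequality $Z\les F$. We have
\begin{equation}\label{eq:basic}
\eps\|u\|_2^2\le|\la f,u\ra|\le FZ,\qquad \int_{|x-b_j|\ge L}\frac{|u|^2+(\cM u)^2}{\la x-b_j\ra^2}\,dx\les\frac{Z^2}L\quad(L\ge1),
\end{equation}
where the second bound follows from a dyadic sum. In particular $\|gu\|_2\les Z$.

\subsection{Reduction to the neighborhoods of the nuclei}

\begin{lemma}\label{lem:stat}
In the setting of Lemma~\ref{lem:order}, suppose that $\supp\varphi\subset K$. Then
\begin{equation}\label{eq:stat}
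\|\rho^{-1/2}\sigma P_\varphi\eta u\|_2^2\les FZ+\|\rho^{-1}u\|_2^2+\int|\Theta|\,g^2(\cM u)^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cut} and \eqref{eq:comm}, the function $v=P_\varphi\eta u$ satisfies
\[
(\omega(D)+\tilde V-z)v=P_\varphi\eta f+h,\qquad |v|\les\cM u,\quad|h|\les g^2\cM u .
\]
Pair this equation with $\Theta v$ and take imaginary parts:
\[
\big\la i[\omega(D),\Theta]v,v\big\ra=2\operatorname{Im}\la P_\varphi\eta f+h,\Theta v\ra+2\eps\la\Theta v,v\ra .
\]
The term containing $f$ is $O(\int|f|\,\cM\cM u)=O(FZ)$. The last term is $O(FZ)$ by \eqref{eq:basic}. Now apply Lemma~\ref{lem:order}.
\end{proof}

\begin{lemma}\label{lem:core}
There is $L$, independent of $\lambda$, $\eps$ and $f$, such that
\begin{equation}\label{eq:core}
\|u-P_0\eta u\|_2\les F+Z,\qquad Z\les F+\sum_j\|u\|_{L^2(B(b_j,L))}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cut} and \eqref{eq:ell}, $\|u-P_0\eta u\|_2\les F+\|gu\|_2$, which gives the first bound. Next use \eqref{eq:stat} with $b=b_j$, $\varphi=\varphi_e$ and the standard weight. On $B(b_j,R/2)$ we have $\sigma=1$ and $\rho\sim R$, so
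\[
R^{-1}\|P_e\eta u\|_{L^2(B(b_j,R/2))}^2\les FZ+\|gu\|_2^2 .
\]
Summing over $e$ gives $Z^2\les F^2+FZ+\|gu\|_2^2$. By \eqref{eq:basic},
\[
\|gu\|_2^2\les\sum_j\|u\|^2_{L^2(B(b_j,L))}+L^{-1}Z^2 ,
\]
and the last term is absorbed when $L$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lap}}
Consider sequences $\lambda_\ell\ge\lambda_0$, $\eps_\ell$, $f_\ell$, $u_\ell$ as above, with $Z_\ell=1$ and $F_\ell\to0$. We prove two statements:
\begin{enumerate}
\item[(a)] $\lambda_\ell$ cannot tend to infinity;
\item[(b)] if $\lambda_\ell\to\lambda<\infty$, then $\lambda$ is an eigenvalue of $H$.
\end{enumerate}
Statement (a) gives \eqref{eq:lap} for all large $\lambda$, and this rules out large eigenvalues. Since $\Omega$ is closed, (a) and (b) together give \eqref{eq:lap} on $\Omega$.

By \eqref{eq:core}, along a subsequence there is a fixed $j$ with $\|u_\ell\|_{L^2(B(b_j,L))}\ge c>0$. Translate $b_j$ to the origin. By \eqref{eq:basic}, $\eps_\ell\to0$. The functions $u_\ell$ are locally bounded in $H^1$ away from the nuclei. By \eqref{eq:hardy} with $s=\frac12$, they do not concentrate at the nuclei. So a subsequence converges in $L^2_{\rm loc}$ to a function $u\ne0$ with $\|u\|^2_{L^2(B(0,R))}\le R$ for $R\ge1$.

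In case (a) the mass tends to zero and the other nuclei escape to infinity, so $L_{\nu_j}u=u$ away from the origin. In case (b), $u$ solves $H_\lambda u=u$ away from the nuclei, and $|x-b_i|^{-1/2}u\in L^2_{\rm loc}$ for every $i$. From now on $\eta$ and $P_\varphi$ denote the limiting objects. The kernels of $P_\varphi$ converge in the Schwartz class, so $P_\varphi\eta u$ is the locally uniform limit of the corresponding sequence. By \eqref{eq:core} and Fatou's lemma,
\begin{equation}\label{eq:rem}
u-P_0\eta u\in L^2 .
\end{equation}

In case (a), let $\Sigma$ be the finite set of directions of the vectors $a_i-a_j$, $i\ne j$. Take a weight as in Lemma~\ref{lem:order}, with $b=0$, such that the one-variable function $\Theta$ vanishes near zero. In case (a), assume also that as a function of $x$ it is supported in a fixed closed cone that misses $\Sigma$. We claim that for all large $R$
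\begin{equation}\label{eq:escape}
\|\rho^{-1/2}\sigma P_\varphi\eta u\|_2^2\les\|\rho^{-1}u\|_2^2 .
\end{equation}
Indeed, $|x|\gtrsim\rho$ on the support of $\Theta$. So for large $R$, the nuclei that stay bounded contribute $O(\|\rho^{-1}u_\ell\|_2^2)$ to the last term of \eqref{eq:stat}. Each escaping nucleus is at distance $\gtrsim\lambda_\ell$ from the cone, and contributes $O(\lambda_\ell^{-1})$ by \eqref{eq:basic}. Finally $\|\rho^{-1}u_\ell\|_2\to\|\rho^{-1}u\|_2$, because the tails are uniformly small. Letting $\ell\to\infty$ gives \eqref{eq:escape}. Note that $\|\rho^{-1}u\|_2^2\les R^{-1}$.

\emph{High energies.} In case (a), fix $x_0\in S^{n-1}\setminus\Sigma$ and a sign, and let $e=\pm x_0$. Choose $\delta\in(0,1)$ so small that the cone $\{\hat x\cdot x_0\ge1-\delta\}$ misses $\Sigma$. Take $\sigma$ supported where $1-\delta\le\pm t\le1-\frac\delta4$, with $\sigma(\pm(1-\frac\delta2))\ne0$, and let $\Theta(t)=\int_0^t\sigma^2$. As a function of $x$, this weight is supported in the chosen cone. Let $\varphi$ equal one near $e$, with support in
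\[
\{\hat\xi\cdot e>1-\tfrac\delta4\}\cap\{\varphi_0=1\}.
\]

Define $t_0>0$ by $t_0/\la t_0\ra=1-\frac\delta2$. For some $c>0$ we have $|\sigma|\gtrsim1$ and $\rho\sim R$ on $B(t_0Rx_0,cR)$. By \eqref{eq:escape}, the $L^2$ norm of $P_\varphi\eta u$ on this ball is $O(1)$. By \eqref{eq:rem},
\[
\varphi(D)u-P_\varphi\eta u=\varphi(D)(u-P_0\eta u)\in L^2 .
\]
So \eqref{eq:hyp} holds, and Lemma~\ref{lem:unique} gives $u=0$. This contradiction proves (a).

\emph{Bounded energies.} In case (b), let $|x_0|=1$ and $\xi_0\in\supp\varphi_0$. Choose a unit vector $e$ with $\xi_0\in\mathcal C_e$ and $x_0\cdot e\ne0$. At $x=Rx_0$ the quantity $x\cdot e/\rho$ equals $t_1=x_0\cdot e/\sqrt2$, and $0<|t_1|<\frac34$. Take $\sigma$ supported close to $t_1$ and nonzero there, and let $\Theta(t)=\int_0^t\sigma^2$. Then \eqref{eq:escape} controls $P_\varphi\eta u$ on a ball $B(Rx_0,cR)$, for any $\varphi$ supported near $\xi_0$. A finite cover in $(x_0,\xi_0)$ gives, for large $R$,
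\begin{equation}\label{eq:boot}
\|P_0\eta u\|^2_{L^2(R\le|x|\le2R)}\les R\,\big\|(R+|x|)^{-1}u\big\|_2^2 .
\end{equation}
The right side is $O(1)$. Together with \eqref{eq:rem} this gives $\|u\|^2_{L^2(B(0,R))}\les\log R$ for large $R$. The right side of \eqref{eq:boot} is therefore $O(R^{-1}\log R)$, which is summable over dyadic $R$. Hence $u\in L^2$, so $u$ lies in the domain of $H_\lambda$ and is an eigenfunction with eigenvalue one. This proves (b) and completes the proof. \qed

\end{document}
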